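\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ue}{U}
\DeclareMathOperator{\Sa}{\mathbf S}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
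\newcommand{\D}{\mathbb D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Rank functions on $\Ue(\fsl(\infty))$ and stability of locally simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Sylvester rank functions on the enveloping algebra of an infinite-dimensional locally simple Lie algebra $\g$ in terms of characters of the compact form of $\g$. For $\fsl(\infty)$ the extreme rank functions are the rank over the skew field of fractions and one further family, indexed by an integer $r\ge0$ and Edrei--Voiculescu parameters. This is an algebraic counterpart of the Edrei--Voiculescu Theorem in which no unitarity is assumed. We then show that rank functions classify the asymptotic representations of $\g$ in the rank metric up to conjugacy, and that $\fsp(\infty)$ is the only such $\g$ which is not stable. In particular, an approximate representation of $\fsl(6n)$ is close to a genuine one on $\fsl(2n)$, although no finite-dimensional simple Lie algebra is itself stable.
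\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. The Edrei--Voiculescu Theorem \cite{Ed,Vo,VK} lists the extreme characters, or equivalently the finite factor representations, of the unitary group $U(\infty)$. Our aim is to prove a purely algebraic theorem of this kind for $\fsl(\infty)$, and to extend it to all infinite-dimensional locally simple Lie algebras $\g$.

The invariant through which arbitrary $\g$-modules have been studied so far is the annihilator in $\Ue(\g)$. A.~Zhilinskii \cite{Zh} constructed ideals from coherent local systems of finite-dimensional modules. I.~Penkov and A.~Petukhov computed the associated varieties of ideals \cite{PP1}, described the annihilators of simple highest weight $\fsl(\infty)$-modules and obtained an analogue of Duflo's Theorem \cite{PP2}, and then classified all primitive ideals of $\Ue(\fsl(\infty))$ \cite{PP3}. The cases of $\fo(\infty)$ and $\fsp(\infty)$ were treated by A.~Fadeev \cite{Fa}. A coherent local system is a subset of the branching graph of $\g$, whereas a character is a coherent system of probability measures on this graph. Accordingly, the theory of ideals does not see the continuous parameters of Edrei and Voiculescu.

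The algebraic invariant which does see them is rank. Let $\Ue(\g)$ act on an object with a finite, possibly non-integral, dimension. This may be a vector space over a skew field, a continuous geometry, or a limit of finite-dimensional spaces. Then every matrix over $\Ue(\g)$ has a rank. The resulting function is a \emph{Sylvester rank function}, and the elements of rank zero form the annihilator. The set of all rank functions has been determined for only a few classes of rings, among them Dedekind domains, simple noetherian rings and skew Laurent polynomial rings over skew fields \cite{JL}.

Our first result determines this set for $\Ue(\g)$. If $\g$ is $\fsl(\infty)$, $\fo(\infty)$ or $\fsp(\infty)$, every rank function is assembled in a unique way from three ingredients: characters of the compact form of $\g$, tensor powers of the oscillator representation, and the skew field of fractions of $\Ue(\g)$. For all other $\g$ the oscillator representation is absent. We take the characters of the compact form as given. For $\fsl(\infty)$ they are known, and we obtain an explicit list.

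Our second result concerns matrices which satisfy the relations of $\g$ up to errors of small rank. Bauer, Blachar and Greenfeld \cite{BBG} and Bachner \cite{Ba1} showed that for every finite-dimensional simple Lie algebra there are such matrices far from all genuine representations. We prove that asymptotic representations of $\g$ are classified up to conjugacy by their rank functions, and that they are always locally close to genuine representations unless $\g\cong\fsp(\infty)$. For $\fsp(\infty)$ the odd powers of the oscillator representation are the only obstruction. Previously, Bachner \cite{Ba2} had proved conjugacy, for finitely generated amenable domains, of those asymptotic representations in which all nonzero elements have full rank. We use his tiling argument.

The main tool is a derivative of rank functions. It is obtained by inverting a long root vector and splitting off a Weyl algebra. For ideals this device goes back to Joseph \cite{Jo}, and for unitary representations to Howe \cite{Ho}. In our setting it produces direct sum decompositions, and a bounded number of steps accounts for the entire restriction to a given finite-dimensional subalgebra.

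Section~\ref{Spre} contains definitions and general lemmas, and the main theorems are stated in Section~\ref{Sstate}. They are proved in Sections~\ref{Sfin}, \ref{Snonfin} and~\ref{Sas}. In Section~\ref{Sann} we return to annihilators and recover the integrability theorem of \cite{PP3} in a form which holds in finite rank.

\section{Preliminaries}\label{Spre}

\subsection{Locally simple Lie algebras}
Throughout, $\g=\g_\infty$ is the union of a strictly increasing chain of finite-dimensional simple Lie algebras $\g_n$. We write $G_n$ for the simply connected group of $\g_n$, and $\Irr_n$ for the set of isomorphism classes of simple finite-dimensional $\g_n$-modules. Ideals are two-sided unless stated otherwise. Standard facts on noetherian rings and Gelfand--Kirillov dimension can be found in \cite{MR}.

We call $\g$ \emph{finitary} if it is isomorphic to $\fsl(\infty)$, $\fo(\infty)$ or $\fsp(\infty)$. In these cases we use the following chains, where $V_n=\C^{\kappa n}$ is the natural module and $W_n$ is a symplectic $\g_n$-module:
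$$\begin{array}{c|ccc}
\g_n&\fsl(2n)&\fo(4n)&\fsp(2n)\\\hline
\kappa&2&4&2\\
W_n&V_n\oplus V_n^*&V_n\oplus V_n^*&V_n
\end{array}$$
As $\fo(4)$ is not simple, the letter $n$ will denote an integer $\ge2$. The space $V_n$ is the direct sum of $n$ copies of $V_1$, orthogonal when there is a form. Shifting the copies by one step defines an embedding $\sigma:\g\to\g$ such that $\sigma(\g_n)\subset\g_{n+1}$ and $[\g_1,\sigma(\g)]=0$. Since $\kappa$ is even, any permutation of the copies has determinant $1$. Hence
\begin{equation}\label{Econj}
\sigma^k|_{\g_n}=\Ad g|_{\g_n}\quad\text{for some }g\in G_{n+k}.
\end{equation}

Let $A(W)$ be the Weyl algebra of a symplectic space $W$. If a semisimple Lie algebra $\fk$ acts symplectically on $W$, there is the \emph{oscillator homomorphism} $\psi:\Ue(\fk)\to A(W)$. For $y\in\fk$, the element $\psi(y)$ is the symmetrized quadratic element with $[\psi(y),w]=yw$ for all $w\in W$. The symbol of $\psi$ is the pull-back along the moment map $\mu:W\to\fk^*$, and the rank of $d\mu$ at $w$ equals $\dim\fk w$. This has two consequences.
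\begin{itemize}
\item[(M1)] The Gelfand--Kirillov dimension of $\im\psi$ lies between $\max_w\dim\fk w$ and $\dim W$.
\item[(M2)] If some $w$ has zero stabilizer in $\fk$, then $\mu^*$ and $\psi$ are injective.
\end{itemize}
For finitary $\g$ we denote by $\psi_r:\Ue(\g_n)\to A(W_n^{\oplus r})=A(W_n)^{\otimes r}$ the oscillator homomorphism of $W_n^{\oplus r}$. These maps are compatible for varying $n$.

\subsection{Rank functions}\label{SSrank}
A (Sylvester) \emph{rank function} on an algebra $R$ assigns a real number $\rho(a)\ge0$ to every rectangular matrix $a$ over $R$, so that
$$\rho(0)=0,\qquad\rho(ab)\le\min(\rho(a),\rho(b)),\qquad
\rho\begin{pmatrix}a&c\\0&b\end{pmatrix}\ge\rho\begin{pmatrix}a&0\\0&b\end{pmatrix}=\rho(a)+\rho(b).$$
It is \emph{normalized} if $\rho(1)=1$. A countable sum of rank functions $\rho_t$ is a rank function if $\sum\rho_t(1)<\infty$. The \emph{kernel} of $\rho$ is the ideal $\{u\in R\mid\rho(u)=0\}$. A simple artinian ring has exactly one normalized rank function. Pulling it back gives the following examples.
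\begin{itemize}
\item A finite-dimensional $\g_n$-module $F\ne0$ defines a rank function $\rho_F$ on $\Ue(\g_n)$.
\item The algebra $\Ue(\g)$ is an Ore domain. Its skew field of fractions defines a rank function $\rho_\infty$, whose restriction to $\Ue(\g_n)$ is defined by the skew field of $\Ue(\g_n)$.
\item Let $\g$ be finitary, $r\ge0$, and let $\D$ be the skew field of $A(W_n)^{\otimes r}$. The homomorphism
\begin{equation}\label{Ediag}
\Ue(\g_n)\to\D\otimes\End F,\qquad y\mapsto\psi_r(y)\otimes1+1\otimes y\quad(y\in\g_n),
\end{equation}
defines a rank function $\omega_r\otimes F$. For trivial $F$ we obtain a rank function $\omega_r$ on $\Ue(\g)$.
\end{itemize}

A rank function $\nu$ on $\Ue(\g)$ is \emph{integrable} if on each $\Ue(\g_n)$ it has the form $\sum_{F\in\Irr_n}m_F\rho_F$ with $m_F\ge0$. Let $a_F$ be a column of generators of $\Ann F$ as a left ideal. Then on $\Ue(\g_n)$
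\begin{equation}\label{Ecoef}
\rho=c\rho_\infty+\sum_Fm_F\rho_F\quad\text{implies}\quad m_F=\rho(1)-\rho(a_F).
\end{equation}
In particular, $\nu$ determines the numbers $m_F$. Choose compatible compact forms $K_n\subset G_n$. The formula $\chi|_{K_n}=\sum m_F\operatorname{tr}_F/\dim F$ now identifies the normalized integrable rank functions with the \emph{characters} of $K=\varinjlim K_n$, that is, with the continuous central positive definite functions $\chi$ with $\chi(1)=1$.

For finitary $\g$ and integrable $\nu$, we define $\omega_r\otimes\nu$ to be $\sum m_F\,\omega_r\otimes F$ on $\Ue(\g_n)$. These functions are compatible, so they form a rank function on $\Ue(\g)$. Note that $\omega_0\otimes\nu=\nu$.

\subsection{Asymptotic representations}
Fix a nonprincipal ultrafilter $\cU$ on $\mathbb Z_{>0}$ and integers $d_i\to\infty$. Limits in $i$ are taken along $\cU$. Put
$$\cM:=\prod_i\End(\C^{d_i})\Big/\{(a_i)\mid\lim\rk(a_i)/d_i=0\}.$$
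An \emph{asymptotic representation} of a Lie algebra $\fl$ is a Lie homomorphism $\pi:\fl\to\cM$, cf.\ \cite{AP}. The limit of normalized ranks gives a normalized rank function $\rho_\pi$ on $\Ue(\fl)$. Conjugacy is understood with respect to the units of $\cM$.

We say that $\pi$ \emph{lifts} on a finite-dimensional subalgebra $\fk$ if $\pi|_\fk$ is given by a sequence of representations of $\fk$ on $\C^{d_i}$. An asymptotic representation of $\g$ is \emph{liftable} if it lifts on every $\g_n$. We call $\g$ \emph{stable} if all its asymptotic representations, for all $\cU$ and $d_i$, are liftable.

A pair $\fk\subset\fl$ of finite-dimensional Lie algebras is \emph{stable} if for every $\varepsilon>0$ there is $\delta>0$ with the following property. For any $d$ and any linear map $\pi:\fl\to\End(\C^d)$ such that
$$\rk([\pi(x),\pi(y)]-\pi([x,y]))\le\delta d\quad\text{for all }x,y\in\fl,$$
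there is a representation $\pi'$ of $\fk$ on $\C^d$ with $\rk(\pi(x)-\pi'(x))\le\varepsilon d$ for all $x\in\fk$. By \cite{BBG,Ba1}, the pair $\fl\subset\fl$ is never stable for simple $\fl$.

\subsection{Measured modules}
Let $\F\supset\C$ be an algebraically closed field. A \emph{measured category} is an essentially small $\F$-linear abelian category with a function $\ell$ on objects, the \emph{length}, such that
\begin{itemize}
\item $\ell$ is real-valued, additive on short exact sequences, and positive on nonzero objects;
\item every increasing (decreasing) sequence of subobjects of an object has a least upper (greatest lower) bound, and the length of this bound is the limit of the lengths.
\end{itemize}
Thus countable sums and intersections of subobjects are defined. An endomorphism is invertible as soon as it is injective or surjective. Finite-dimensional right vector spaces over a division algebra give an example.

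A \emph{measured $R$-module} is an object $X$ with a homomorphism $R\to\End X$. Complex algebras acting on measured modules are tacitly tensored with $\F$. A $p\times q$ matrix $a$ over $R$ defines a morphism $X^q\to X^p$, and $\rho_X(a):=\ell(\im a)$ is a rank function. If $X$ is the direct sum of countably many submodules $X_t$, then $\rho_X=\sum\rho_{X_t}$. For an ideal $J$ of a noetherian algebra $R$, we denote by $X[J]$ the largest submodule killed by $J$. It is the common kernel of generators of $J$ as a left ideal.

Let $\mathcal A_i$ be $\C$-linear abelian categories with additive functions $\ell_i\ge0$. Consider the category of sequences $(Y_i)$ with $\ell_i(Y_i)$ bounded, and put $\ell=\lim\ell_i$. Its Serre quotient by the objects of length zero is the \emph{ultraproduct} of the $\mathcal A_i$. It is linear over the algebraically closed field $\C^\cU$.

\begin{lemma}\label{Lreal}
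a) The ultraproduct is a measured category.

b) Every rank function on a complex algebra $R$ equals $\rho_X$ for some measured module $X$.
\end{lemma}
\begin{proof}
a) Represent subobjects $Y^1\subset Y^2\subset\dots$ of $(X_i)$ by nested subobjects $Y_i^j\subset X_i$. Let $j(i)$ be the largest $j\le i$ with $\ell_i(Y^j_i)\le\ell(Y^j)+1/j$, or $1$ if there is none. Then $j(i)\to\infty$, so $Y:=(Y_i^{j(i)})$ contains all $Y^j$, and $\ell(Y)=\lim\ell(Y^j)$. The intersection of $Y$ with any other upper bound has the same length, hence equals $Y$. Decreasing sequences are treated dually.

b) We follow the idea of \cite{CB}. For a finitely presented module $M=R^q/R^pa$ put $\delta(M):=q\rho(1)-\rho(a)$. By \cite{Ma} (see also \cite[Section~1]{JL}), $\delta$ is well defined and additive on direct sums, and
\begin{equation}\label{Edelta}
\delta(M_3)\le\delta(M_2)\le\delta(M_1)+\delta(M_3)\quad\text{if }M_1\to M_2\to M_3\to0\text{ is exact}.
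\end{equation}
The finitely presented functors from finitely presented $R$-modules to vector spaces form an abelian category. Its projective objects are the functors $\Hom(M,-)$, and each object $\Phi$ has a resolution
$$0\to\Hom(M_3,-)\to\Hom(M_2,-)\to\Hom(M_1,-)\to\Phi\to0$$
coming from an exact sequence as in \eqref{Edelta}. The Euler characteristic $\ell(\Phi):=\delta(M_1)-\delta(M_2)+\delta(M_3)$ is therefore well defined, additive and nonnegative. The algebra $R$ acts on the forgetful functor $X$, and the kernel of $a$ on $X^q$ is $\Hom(R^q/R^pa,-)$. So $\ell(\im a)=\rho(a)$. Now pass to the ultrapower of this category.
\end{proof}

The choice of $j(i)$ in a) is an instance of the \emph{diagonal argument}, which we use again in Section~\ref{Sas}. Suppose that countably many conditions are given, each prescribing a limit of normalized ranks, and that for each $j$ a sequence $(x^j_i)_i$ meets the first $j$ of them up to $1/j$. Then $(x_i^{j(i)})_i$ meets all of them exactly, provided that $j(i)\to\infty$ slowly enough.

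\begin{lemma}\label{Lfit}
Let $e\in R$ be locally $\ad$-nilpotent, and let $X$ be a measured $R$-module. Then $X^0:=\sum_j\ker e^j$ and $X^+:=\bigcap_j\im e^j$ are submodules, $X=X^0\oplus X^+$, and $e$ is invertible on $X^+$. Moreover,
\begin{equation}\label{Eplus}
\rho_{X^+}(a)=\lim_{j\to\infty}\rho_X(e^ja).
\end{equation}
\end{lemma}
\begin{proof}
For $u\in R$ there is $m$ such that $e^{j+m}u\in Re^j$ and $ue^{j+m}\in e^jR$ for all $j$. Hence $X^0$ and $X^+$ are submodules. Clearly $\ell(X^0)+\ell(X^+)=\ell(X)$. The inequality $\ell(eX^+)\ge\ell(\im e^{j+1})-\ell(\im e^j/X^+)$ gives $eX^+=X^+$ in the limit. Thus $e$ is invertible on $X^+$, and $X^+\cap\ker e^j=0$ for all $j$. It follows that $\ell(X^0+X^+)=\ell(X)$, whence $X=X^0\oplus X^+$. Finally $\ell(e^jX^0)\to0$, which proves \eqref{Eplus}.
\end{proof}

The counting argument in the next proof is modelled on Stafford's \cite{St}. Part b) of Corollary~\ref{Cinv} is known, see \cite[Section~4]{JL}.

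\begin{lemma}\label{Lass}
Let $R$ be noetherian, and let $X\ne0$ be a measured $R$-module. There exist a prime ideal $P$ and a nonzero submodule $Y$ killed by $P$, such that every element which is regular modulo $P$ is invertible on $Y$.
\end{lemma}
\begin{proof}
Choose $P$ maximal among the ideals with $X[P]\ne0$, and put $Y:=X[P]$. If $J_1,J_2\supsetneq P$ and $J_1J_2\subset P$, then $J_2Y\subset X[J_1]=0$, so $Y\subset X[J_2]=0$. Therefore $P$ is prime. Replace $R$ by $R/P$, and let $\delta$ be the function on finitely generated modules attached to $\rho_Y$. For any ideal $J\ne0$ we have $\delta(R/J)=\ell(Y[J])=0$. So $\delta$ vanishes on all modules which are not faithful.

Suppose that $c$ is regular and $\delta(R/Rc)=\ell(\ker c)>0$. Choose a left ideal $L\supset Rc$ maximal subject to $\delta(R/L)>0$. Then $M:=R/L$ is a faithful torsion module, and $\delta$ vanishes on its proper quotients.

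We construct $m_1,m_2,\ldots\in M$ such that $\delta(M_s)=0$, where $M_s:=M^s/R(m_1,\dots,m_s)$. The common annihilator $L'$ of $m_1,\dots,m_{s-1}$ is nonzero, as $M$ is torsion. Since $M$ is faithful, we can choose $m_s$ with $L'm_s\ne0$. The exact sequence $M/L'm_s\to M_s\to M_{s-1}\to0$ gives $\delta(M_s)=0$.

Now \eqref{Edelta} yields $s\delta(M)\le\delta(R)+\delta(M_s)=\ell(Y)$ for all $s$, a contradiction.
\end{proof}

\begin{corollary}\label{Cinv}
Let $R$ be noetherian, and let $X$ be a measured $R$-module.

a) If $u\in R$ is regular modulo every prime ideal which kills a nonzero subquotient of $X$, then $u$ is invertible on $X$.

b) If $R$ is simple, all regular elements are invertible on $X$. Thus $\rho_X$ comes from the simple artinian ring of fractions of $R$, and $R$ has exactly one normalized rank function.
\end{corollary}
\begin{proof}
The submodules on which $u$ is invertible are closed under countable sums, so there is a largest one, say $T$. If $T\ne X$, Lemma~\ref{Lass} gives a nonzero submodule of $X/T$ on which $u$ is invertible. Its preimage contradicts the choice of $T$. This proves a), and b) follows.
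\end{proof}

A measured $\g_n$-module $X$ is \emph{integrable} if $X=\bigoplus_{F\in\Irr_n}X[\Ann F]$. It is \emph{generic} if every nonzero element of $\Ue(\g_n)\otimes\F$ is invertible on $X$. The rank function of $X$ is then $\sum\ell(X[\Ann F])\rho_F$, respectively $\ell(X)\rho_\infty$.

\begin{lemma}\label{Lint}
Let $e\in\g_n$ be a root vector. For any measured $\g_n$-module $X$, the submodule $X^0$ is integrable.
\end{lemma}
\begin{proof}
We may assume that $X=X^0$. Let $T$ be the sum of the submodules $X[J]$, where $J$ runs over the countably many ideals of finite codimension. The algebras $\Ue(\g_n)/J$ are semisimple, so $T$ is integrable. Suppose that $T\ne X$, and apply Lemma~\ref{Lass} to obtain $P$ and $Y\subset X/T$.

Since $\ell(e^jY)\le\ell(e^jX)\to0$, the element $e$ is not regular modulo $P$. Hence the elements of $\Ue(\g_n)/P$ killed on the left by a power of $e$ form a nonzero ideal. This ideal is finitely generated as a right ideal, so it is killed by a single power $e^j$. As $P$ is prime, $e^j\in P$. The zero set of $\gr P$ is then a $G_n$-stable subset of a hyperplane in $\g_n^*$, so it equals $\{0\}$. Thus $P$ has finite codimension.

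Let $Y'\subset X$ be the preimage of $Y$, and let $a_1,\dots,a_s$ generate $P$ as a left ideal. They map $Y'$ into $T$. For $J$ of finite codimension, consider the subobject of $Y'$ which all $a_t$ map into $X[J]$. It is killed by $JP$, so it lies in $T$. Its colength in $Y'$ is at most $s\ell(T/X[J])$, which can be made arbitrarily small. So $Y'\subset T$, a contradiction.
\end{proof}

\section{Statements of Main Results}\label{Sstate}

\begin{theorem}\label{T1}
a) Let $\g$ be finitary. Every rank function on $\Ue(\g)$ can be written uniquely as
\begin{equation}\label{Emain}
\rho=c\rho_\infty+\sum_{r\ge0}\omega_r\otimes\nu_r,
\end{equation}
where $c\ge0$, the $\nu_r$ are integrable rank functions, and $\sum\nu_r(1)<\infty$.

b) If $\g$ is not finitary, every rank function on $\Ue(\g)$ can be written uniquely as $c\rho_\infty+\nu$, where $c\ge0$ and $\nu$ is integrable.
\end{theorem}

Conversely, all these expressions are rank functions. To make the answer explicit for $\fsl(\infty)$, consider the functions
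$$\varphi(z)=\exp\bigl(\gamma^+(z-1)+\gamma^-(z^{-1}-1)\bigr)\prod_{j\ge1}\frac{(1+\beta_j^+(z-1))(1+\beta_j^-(z^{-1}-1))}{(1-\alpha_j^+(z-1))(1-\alpha_j^-(z^{-1}-1))}.$$
Here $\gamma^\pm\ge0$, the sequences $\alpha^\pm,\beta^\pm$ are nonnegative, nonincreasing and summable, and $\beta_1^++\beta_1^-\le1$. Let $\nu_\varphi$ be the integrable rank function given by the character $g\mapsto\det\varphi(g)$ of $SU(\infty)$.

\begin{corollary}\label{Csl}
The extreme points of the set of normalized rank functions on $\Ue(\fsl(\infty))$ are $\rho_\infty$ and the functions $\omega_r\otimes\nu_\varphi$, $r\ge0$. The only coincidences in this list are $\omega_r\otimes\nu_\varphi=\omega_r\otimes\nu_{\varphi'}$ with $\varphi'/\varphi$ an integral power of $z$.
\end{corollary}

\begin{theorem}\label{T2}
a) The map $\pi\mapsto\rho_\pi$ is a bijection from the set of conjugacy classes of asymptotic representations $\g\to\cM$ onto the set of normalized rank functions on $\Ue(\g)$.

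b) The Lie algebra $\g$ is stable if and only if $\g\not\cong\fsp(\infty)$. An asymptotic representation $\pi$ of $\fsp(\infty)$ is liftable if and only if $\nu_r=0$ for all odd $r$ in the decomposition \eqref{Emain} of $\rho_\pi$.
\end{theorem}

\begin{theorem}\label{T3}
For $n\ge2$ the pairs $\fsl(2n)\subset\fsl(6n)$ and $\fo(4n)\subset\fo(20n)$ are stable. If $\g$ is not finitary, then for every $n$ there exists $N$ such that the pair $\g_n\subset\g_N$ is stable.
\end{theorem}

We do not claim that the bounds $6n$ and $20n$ are optimal.

\section{Proof of Theorem~\ref{T1}~a)}\label{Sfin}

In this section $\g$ is finitary. Fix a long root vector $e\in\g_1$, and let $h\in\g_1$ be its coroot. Both commute with $\sigma(\g)$. The positive eigenvalues of $\ad h$ on $\g_{n+1}$ are $2$ and $1$. The first eigenspace is $\C e$. The second is a $\sigma(\g_n)$-module which we identify with $W_n$, so that $[w,w']=\langle w,w'\rangle e$. Put
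$$B_n:=\Ue(\C h\oplus W_n\oplus\C e)[e^{-1}],\qquad
\widetilde B_n:=A(W_n)\otimes\C\langle t^{\pm1},h\rangle/([h,t]-t).$$
If $q_j,p_j$ is a symplectic basis of $W_n$, the elements $q_j,e^{-1}p_j$ generate a Weyl subalgebra of $B_n$. After subtracting an Euler operator from $h$, we see that $B_n$ is the algebra of differential operators on $\C^m\times\C^\times$, where $2m=\dim W_n$. Hence all tensor powers of $B_n$, and likewise of $\widetilde B_n$, are central simple noetherian domains of polynomial growth.

The formulas $w\mapsto w\otimes t$, $e\mapsto t^2$, $h\mapsto h$ embed $B_n$ in $\widetilde B_n$. The image contains the quadratic elements of $A(W_n)$. So $\psi_r$ takes values in $B_n^{\otimes r}$ as well as in $A(W_n)^{\otimes r}$. By Corollary~\ref{Cinv}~b), $\omega_r\otimes F$ is the pull-back of the unique normalized rank function on $C^{\otimes r}\otimes\End F$, where $C$ is any of $A(W_n)$, $B_n$, $\widetilde B_n$.

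Let $X$ be a measured $\g_N$-module, $2\le N\le\infty$. Then $X^+$ is a module over $\Ue(\g_N)[e^{-1}]$. For $y\in\g_{N-1}$ set
$$y':=\sigma(y)-\psi_1(y)\in\Ue(\g_N)[e^{-1}].$$
We have $[\sigma(y),b]=[\psi_1(y),b]$ for all $b\in B_{N-1}$, as one checks on generators. It follows that $y'$ commutes with $B_{N-1}$, and that $y\mapsto y'$ is a Lie homomorphism. The \emph{derivative} $\partial X$ is the object $X^+$ with this action of $\g_{N-1}$.

Let $a'$ be the image of a matrix $a$ over $\Ue(\g_{N-1})$ under $y\mapsto y'$. For large $j$ the entries of $e^ja'$ lie in $\Ue(\g_N)$. By \eqref{Eplus},
\begin{equation}\label{Eder}
\rho_{\partial X}(a)=\lim_{j\to\infty}\rho_X(e^ja'),\qquad\rho_{X^0}(a)=\rho_X(a)-\lim_{j\to\infty}\rho_X(e^ja).
\end{equation}
Hence the rank function of $(\partial^rX)^0$ depends only on $\rho=\rho_X$. We denote it by $\nu_r(\rho)$. By \eqref{Eder} and dominated convergence, $\nu_r$ commutes with countable sums. The restriction of $\nu_r(\rho)$ to $\Ue(\g_n)$ depends only on the restriction of $\rho$ to $\Ue(\g_{n+r})$. For $N=\infty$, Lemma~\ref{Lint} shows that $\nu_r(\rho)$ is integrable.

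Theorem~\ref{T1}~a) is the combination of Propositions~\ref{Pex} and~\ref{Pun} below. Both rest on the following decomposition.

\begin{proposition}\label{Pdec}
Let $k\ge\kappa n$ and $n+k\le N\le\infty$. Let $X$ be a measured $\g_N$-module, and let $\g_n$ act on $X$ through $\sigma^k$. Then
$$X=X_\infty\oplus\bigoplus_{r<k}\ \bigoplus_{F\in\Irr_n}X_{r,F}$$
as a $\g_n$-module. Here $X_\infty$ is generic, and $X_{r,F}$ is a $B_n^{\otimes r}\otimes\End F$-module on which $\g_n$ acts by \eqref{Ediag}. The length of $X_{r,F}$ is the coefficient of $\rho_F$ in $\nu_r(\rho_X)\circ\sigma^{k-r}$.
\end{proposition}

\begin{proposition}\label{Pex}
Every rank function $\rho$ on $\Ue(\g)$ has the form \eqref{Emain} with $\nu_r=\nu_r(\rho)$. Moreover, $\rho$ is invariant under $\sigma$ and under all $G_n$.
\end{proposition}

\begin{proposition}\label{Pun}
For all $j,r\ge0$ and all integrable $\nu$, we have $\nu_j(\rho_\infty)=0$ and $\nu_j(\omega_r\otimes\nu)=\delta_{jr}\nu$.
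\end{proposition}

\subsection{Proof of Proposition~\ref{Pdec}}
Repeated use of Lemma~\ref{Lfit} gives a decomposition of objects
$$X=X^0\oplus(\partial X)^0\oplus\dots\oplus(\partial^{k-1}X)^0\oplus\partial^kX.$$
The $j$-th differentiation equips $\partial^jX$ with an action of $B_{N-j}$, which commutes with the derived action of $\g_{N-j}$. This action therefore preserves all later summands and commutes with the algebras obtained at later steps.

In $B_{N-j}$ take the copy of $B_n$ generated by $e^{\pm1}$, $h$ and the shift of $W_n$ by $k-j$ steps. It contains $\psi_1(\sigma^{k-j}(y))$ for $y\in\g_n$, and this element corresponds to $\psi_1(y)$. Let $\g_n$ act on $\partial^rX$ by $\sigma^{k-r}$ followed by the derived action. Then $\partial^rX$ is a module over $B_n^{\otimes r}\otimes\Ue(\g_n)$. Applying the identity $\sigma(y)=\psi_1(y)+y'$ once at each step, we find that the original action of $\sigma^k(y)$ on $\partial^rX$ is that of
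\begin{equation}\label{Eact}
\psi_r(y)\otimes1+1\otimes y.
\end{equation}

For $r<k$, the module $(\partial^rX)^0$ is integrable over the second factor $\Ue(\g_n)$ by Lemma~\ref{Lint}. We let $X_{r,F}$ be its submodule killed by $1\otimes\Ann F$. It has the stated properties.

It remains to show that $X_\infty:=\partial^kX$ is generic. Let $0\ne u\in\Ue(\g_n)$, and let $\hat u$ be its image under \eqref{Eact} in the noetherian algebra $R:=B_n^{\otimes k}\otimes\Ue(\g_n)$. Since $B_n^{\otimes k}$ is central simple, every proper quotient of $R$ has the form $B_n^{\otimes k}\otimes\Ue(\g_n)/J$. It embeds in $\widetilde B_n^{\otimes k}\otimes\Ue(\g_n)/J$.

Filter the latter algebra by the degree in $A(W_n)^{\otimes k}$. The associated graded algebra is a polynomial algebra on $W_n^{\oplus k}$ with coefficients in the remaining tensor factors. The leading term of $\hat u$ is the polynomial $\mu^*(\bar u)$ with scalar coefficients, where $\bar u$ is the symbol of $u$. As $k\ge\dim V_n$, some vector of $W_n^{\oplus k}$ has zero stabilizer. So $\mu^*(\bar u)\ne0$ by (M2). Thus $\hat u$ is regular in every proper quotient of $R$, and it is invertible on $X_\infty$ by Corollary~\ref{Cinv}~a).\qed

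\subsection{Proof of Proposition~\ref{Pex}}
Write $\rho=\rho_X$ by Lemma~\ref{Lreal}. By Proposition~\ref{Pdec} and Corollary~\ref{Cinv}~b), for $k\ge\kappa n$ we have on $\Ue(\g_n)$
\begin{equation}\label{Elevel}
\rho\circ\sigma^k=\ell(\partial^kX)\rho_\infty+\sum_{r<k}\omega_r\otimes(\nu_r(\rho)\circ\sigma^{k-r}).
\end{equation}
Apply this to $\rho\circ\Ad g^{-1}$, with $g$ as in \eqref{Econj}. We see that the restriction of $\rho$ itself to $\Ue(\g_n)$ is a combination of $\rho_\infty$ and functions $\omega_r\otimes F$.

Each of these is $G_n$-invariant. For $\rho_\infty$ this is clear. For $\omega_r\otimes F$ it holds because $G_n$ acts compatibly on $A(W_n)^{\otimes r}\otimes\End F$, and this algebra has only one normalized rank function. Hence every rank function on $\Ue(\g)$ is invariant under all $G_n$. By \eqref{Econj} it is invariant under $\sigma$.

We may therefore delete $\sigma$ from \eqref{Elevel}. Letting $k\to\infty$, we obtain \eqref{Emain} with $c=\lim\ell(\partial^kX)$.\qed

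\subsection{Proof of Proposition~\ref{Pun}}
We need two lemmas.

\begin{lemma}\label{Ldist}
The rank functions $\rho_\infty,\omega_0,\omega_1,\dots$ have pairwise distinct kernels.
\end{lemma}
\begin{proof}
A point of $W_n^{\oplus r}$ is a collection of at most $2r$ vectors and covectors. Fix $r$ and let $n$ be large. By Witt's Theorem and its elementary analogue for $\fsl$, a generic collection is determined up to $G_n$ by its at most $4r^2$ pairings. By (M1), the Gelfand--Kirillov dimension of $\psi_r(\Ue(\g_n))$ is $r\dim W_n+O(1)$ as $n\to\infty$. This determines $r$, and it is less than $\dim\g_n$ for large $n$.
\end{proof}

\begin{lemma}\label{Lten}
Let $X$ be a measured $\g_N$-module on which $e$ is invertible, and let $F$ be a finite-dimensional $\g_N$-module. Then $e$ is invertible on $X\otimes F$. The module $\partial(X\otimes F)$ has a finite filtration with quotients $\partial X\otimes F_m$, where the $F_m$ are the eigenspaces of $h$ in $F$, on which $\g_{N-1}$ acts through $\sigma$.
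\end{lemma}
\begin{proof}
The subobjects $X\otimes\bigoplus_{l\ge m}F_l$ are stable under $\sigma(\g_{N-1})$, $W_{N-1}$ and $e$. On the successive quotients, $W_{N-1}$ and $e$ act only through the factor $X$. So $e$ is invertible on them, and $y'$ acts by $y'\otimes1+1\otimes\sigma(y)$.
\end{proof}

Let $\D$ be the skew field of fractions of $\bigcup_nA(W_n)^{\otimes r}$ or of $\Ue(\g)$. The right vector space $X=\D$ is a measured $\g$-module with rank function $\omega_r$, respectively $\rho_\infty$. It is a simple object, so there are only two possibilities.
\begin{itemize}
\item The element $e$ is invertible on all $\partial^jX$. Then $\rho_X=\rho_\infty$ by Proposition~\ref{Pex}.
\item There is a first $s$ such that $e$ is zero on $\partial^sX$. Then the simple Lie algebra $\g$ acts by zero on $\partial^sX$, and $\rho_X=\omega_s$ by Proposition~\ref{Pex}.
\end{itemize}
By Lemma~\ref{Ldist}, the first case occurs for $\rho_\infty$, and the second occurs for $\omega_r$ with $s=r$. In particular $\nu_j(\rho_\infty)=0$.

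Now let $X$ realize $\omega_r$, and let $F\in\Irr_N$ with $N=n+j$. The rank function of $X\otimes F$ is $\dim F\cdot\omega_r\otimes F$. The functor $\partial$ is exact on modules on which $e$ is invertible. So Lemma~\ref{Lten} and induction show the following. For $l\le\min(r,j)$, the module $\partial^l(X\otimes F)$ has a finite filtration with quotients $\partial^lX\otimes F'$, where the modules $F'$ add up to $F\circ\sigma^l$.

If $j<r$, then $e$ is invertible on $\partial^j(X\otimes F)$, so $\nu_j(\omega_r\otimes F)=0$. If $j\ge r$, then $\g_{N-r}$ acts on the quotients of $\partial^r(X\otimes F)$ only through the factors $F'$. Hence this module is killed by an ideal of finite codimension. The quotient by such an ideal is semisimple, and $e$ is nilpotent in it. Therefore $\nu_r(\omega_r\otimes F)=\rho_F\circ\sigma^r$ and $\partial^{r+1}(X\otimes F)=0$.

Summing over $F$ with the coefficients of $\nu$, we obtain $\nu_j(\omega_r\otimes\nu)=\delta_{jr}\,\nu\circ\sigma^r=\delta_{jr}\nu$ on $\Ue(\g_n)$.\qed

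\section{Proof of Theorem~\ref{T1}~b) and Corollary~\ref{Csl}}\label{Snonfin}

Theorem~\ref{T1}~b) is a consequence of the following statement.

\begin{proposition}\label{Pnon}
Assume that $\g$ is not finitary. For every $n$ there exists $N$ such that any measured $\g_N$-module is, over $\g_n$, the direct sum of an integrable module and a generic module.
\end{proposition}

Indeed, the proposition shows that any rank function has the form $c_n\rho_\infty+\sum m_F\rho_F$ on $\Ue(\g_n)$. This expression is unique by \eqref{Ecoef}. So the expressions for different $n$ are compatible, and Theorem~\ref{T1}~b) follows.

\subsection{Proof of Proposition~\ref{Pnon}}
We use \cite[Theorem~3.1]{PP1}. It states that if $\Sa^\cdot(\g)$ has a nonzero $\g$-stable ideal whose intersections with the algebras $\Sa^\cdot(\g_n)$ are of infinite codimension, then $\g$ is finitary.

Let $O_N\subset\g_N^*$ be the closure of the minimal nonzero nilpotent orbit. It is contained in every nonzero closed $G_N$-stable cone. Let $Z_{n,N}$ be the closure of its image in $\g_n^*$. This is an irreducible $G_n$-stable cone, and it is nonzero because $O_N$ spans $\g_N^*$. In particular $Z_{N,N+1}\supset O_N$, so $Z_{n,N}$ increases with $N$. By irreducibility it stabilizes to a variety $Z_n\ne\{0\}$.

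The image of $Z_{n+1}$ is dense in $Z_n$. Hence the ideals of the varieties $Z_n$ form a $\g$-stable ideal of $\Sa^\cdot(\g)$, which is zero by the quoted theorem. Thus we can choose $N$ such that $O_N\to\g_n^*$ is dominant. This remains true over $\F$.

Let $P$ be a prime ideal of $\Ue(\g_N)$ of infinite codimension. The zero set of $\gr P$ contains $O_N$, so $P\cap\Ue(\g_n)=0$. We claim that all nonzero elements of $\Ue(\g_n)$ are regular modulo $P$. The argument is the one behind the additivity principle of Joseph and Small \cite{JS}.

Let $T$ be the set of elements $a\in\Ue(\g_N)/P$ killed on the left by a nonzero element of $\Ue(\g_n)$. Equivalently, $\Ue(\g_n)a$ has Gelfand--Kirillov dimension less than $\dim\g_n$. By the Ore condition $T$ is a right ideal. It is also a left ideal, because $\g_N\Ue(\g_n)a$ is a quotient of the $\g_n$-module $\g_N\otimes\Ue(\g_n)a$, and tensoring with $\g_N$ preserves the dimension. Being finitely generated as a right ideal, $T$ is killed by one nonzero element of $\Ue(\g_n)$. Since $P$ is prime, $T=0$. In a prime noetherian ring one-sided regularity implies regularity, so the claim is proved.

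Now let $X$ be a measured $\g_N$-module, and let $e\in\g_N$ be a root vector. By Lemma~\ref{Lint}, $X^0$ is integrable. The element $e$ is invertible on all subquotients of $X^+$, and it is nilpotent modulo any ideal of finite codimension. So a prime ideal which kills a nonzero subquotient of $X^+$ has infinite codimension. By the claim and Corollary~\ref{Cinv}~a), $X^+$ is generic over $\g_n$.\qed

\subsection{Proof of Corollary~\ref{Csl}}
By Theorem~\ref{T1}~a), the extreme points are $\rho_\infty$ and the functions $\omega_r\otimes\nu$, where $\nu$ corresponds to an extreme character $\chi$ of $SU(\infty)$. They are pairwise distinct.

The Edrei--Voiculescu Theorem states that the functions $\det\varphi(g)$ are precisely the extreme characters of $U(\infty)$. They remain extreme on $SU(\infty)$, and every character of $U(\infty)$ is an integral of them. See \cite[Theorem~1.3, Remark~1.7, Section~9]{Ol}. Any character $\chi$ of $SU(\infty)$ extends to $U(\infty)$ by the formula $g\mapsto\chi(\det(g)^{-1}\oplus g)$. So an extreme $\chi$ is the restriction of some $\det\varphi(g)$.

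Finally, $\varphi$ and $\varphi'$ give the same restriction if and only if $f=\varphi'/\varphi$ satisfies $\prod f(z_j)=1$ whenever $\prod z_j=1$. This means that $f$ is a power of $z$ near $1$. The exponent is an integer because $f$ is meromorphic near the unit circle.\qed

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}\label{Sas}

Let $\cV$ be the ultraproduct of the categories of finite-dimensional complex vector spaces with lengths $\ell_i=\dim/d_i$. It is a measured category over $\F=\C^\cU$, and objects of equal length are isomorphic. The endomorphism algebra of $(\C^{d_i})$ is $\cM$. So asymptotic representations are the same as modules of length $1$ in $\cV$.

A $\g_n$-module $X$ in $\cV$ is \emph{approximable} if it is isomorphic to a sequence $(Y_i)$ of genuine $\g_n$-modules with $\dim Y_i\le\ell(X)d_i$. We deduce both theorems from the next two propositions. Part b) of the first one is essentially \cite[Theorem~1.1]{Ba2}, and we include Bachner's argument in our notation.

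\begin{proposition}\label{Ptile}
Let $R\ne0$ be a finitely generated complex algebra of polynomial growth.

a) There are $R$-modules in $\cV$ of any prescribed length.

b) Let $X,X'$ be $R$-modules in $\cV$ of equal length, on which every nonzero element of $R\otimes\F$ is invertible. Then $X\cong X'$.
\end{proposition}

\begin{proposition}\label{Papp}
a) Generic $\g_n$-modules in $\cV$ exist in any length, and they are approximable.

b) Let $\g$ be finitary, and let $X$ be a $B_n^{\otimes r}\otimes\End F$-module in $\cV$. Then $X$ is determined up to isomorphism by its length. It is approximable for the action \eqref{Ediag}, except possibly when $\g=\fsp(\infty)$ and $r$ is odd.
\end{proposition}

\subsection{Proof of Proposition~\ref{Ptile}}
Let $R_D$ be the span of the products of at most $D$ generators. By polynomial growth, for any $j$ and $\varepsilon>0$ there are arbitrarily large $D$ with $\dim R_{D-j}\ge(1-\varepsilon)\dim R_D$.

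a) Choose $D_i\to\infty$ such that $\dim R_{D_i}=o(d_i)$ and $\dim R_{D_i-j}/\dim R_{D_i}\to1$ for each $j$. Let the generators act on $R_{D_i}$ by left multiplication followed by a projection to $R_{D_i}$. A relation of degree $j$ holds on $R_{D_i-j}$. Taking $\lfloor\tau d_i/\dim R_{D_i}\rfloor$ copies, we obtain a module of length $\tau$.

b) We may assume that $X=(X_i)$ is nonzero. Choose $D\ge1$ with $\dim R_{D-1}\ge(1-\varepsilon)\dim R_D$, and represent the action of $R_D$ by linear maps $\pi_i:R_D\to\End X_i$. There is a subspace $Z_i\subset X_i$ of codimension $o(d_i)$ on which $\pi_i(aw)=\pi_i(a)\pi_i(w)$ for all generators $a$ and all $w\in R_{D-1}$. Choose a maximal family $v_1,\dots,v_s\in Z_i$ for which the map
$$R_D^s\to X_i,\qquad(w_1,\dots,w_s)\mapsto\sum\pi_i(w_t)v_t,$$
is injective. Let $Y_i$ be its image.

By maximality, none of the maps $f_v:R_D\to X_i/Y_i$, $w\mapsto\pi_i(w)v$, with $v\in Z_i$, is injective. Take $v_0$ for which $\rk f_{v_0}$ is maximal, and take $0\ne u_i\in\ker f_{v_0}$. For $v\in Z_i$ we have $\rk(f_{v_0}+zf_v)\le\rk f_{v_0}$ for all $z\in\C$. This forces $f_v(u_i)\in\im f_{v_0}$. Hence
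$$\rk\pi_i(u_i)\le\dim Y_i+\dim R_D+o(d_i).$$
The sequence $(u_i)$ is a nonzero element of $R_D\otimes\F$, so it is invertible on $X$. Therefore $Y_i$ has codimension $o(d_i)$.

Do the same for $X'$, and match the vectors $\pi_i(w)v_t$ with the vectors $\pi'_i(w)v'_t$. We obtain an isomorphism of objects $X\to X'$ which intertwines the generators on a subobject of length at least $(1-\varepsilon)\ell(X)$. The diagonal argument completes the proof.\qed

\subsection{Proof of Proposition~\ref{Papp}}
Let $L$ be a finite-dimensional $\g_n$-module. The Weyl algebra $A=A(L\oplus L^*)$ acts on $\Sa^\cdot(L)$. Truncate $\Sa^\cdot(L)$ in degree $D_i$, where $D_i\to\infty$ slowly, and take copies as in the proof of Proposition~\ref{Ptile}~a). This gives an $A$-module in $\cV$ of any prescribed length. It is approximable over $\g_n$, because $\psi(\g_n)$ preserves the degree. By Corollary~\ref{Cinv}~b) and Proposition~\ref{Ptile}~b), every $A$-module in $\cV$ is isomorphic to one of these.

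a) Let $L$ be the sum of $\dim\g_n$ copies of the adjoint module. By (M2), $\Ue(\g_n)$ embeds in $A$, so the modules just constructed are generic. By Proposition~\ref{Ptile}~b), any generic module is isomorphic to one of them.

b) We have $X\cong Y\otimes F$ for a $B_n^{\otimes r}$-module $Y$. By Corollary~\ref{Cinv}~b) and Proposition~\ref{Ptile}~b), $Y$ is determined by its length. In view of Proposition~\ref{Ptile}~a), we may therefore assume that $Y$ is restricted from $\widetilde B_n^{\otimes r}$. Then $\g_n$ acts on $Y$ through $A(W_n^{\oplus r})$. Unless $\g=\fsp(\infty)$ and $r$ is odd, the symplectic module $W_n^{\oplus r}$ has the form $L\oplus L^*$. So $Y$ and $X$ are approximable.\qed

\subsection{Proof of Theorem~\ref{T2}~a)}\label{SSconj}
Let $\pi$ be an asymptotic representation of $\g$, and fix $n$. If $\g$ is finitary, apply Proposition~\ref{Pdec} to $\pi\circ\Ad g^{-1}$, with $g$ as in \eqref{Econj}. Otherwise apply Proposition~\ref{Pnon}. In both cases $\pi|_{\g_n}$ is a countable direct sum of the following \emph{pieces}: a generic module, and modules over $B_n^{\otimes r}\otimes\End F$. If $\g$ is not finitary, only $r=0$ occurs, that is, the algebra is $\End F$.

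The lengths of the pieces are determined by $\rho_\pi$. By Propositions~\ref{Ptile} and~\ref{Papp}, each piece is determined by its length. Finitely many pieces have total length at least $1-\varepsilon$. So if $\rho_\pi=\rho_{\pi'}$, there is a unit of $\cM$ which intertwines $\pi|_{\g_n}$ and $\pi'|_{\g_n}$ on a subobject of length at least $1-\varepsilon$. The diagonal argument, applied over all $n$ and $\varepsilon$, shows that $\pi$ and $\pi'$ are conjugate.

To prove surjectivity, note that there is a countable set of matrices over $\Ue(\g)$ whose ranks determine any rank function. This follows from Theorem~\ref{T1}, \eqref{Ecoef} and \eqref{Eder}. Let $\rho$ be normalized. By Theorem~\ref{T1}, its restriction to $\Ue(\g_n)$ is a countable sum of rank functions of pieces, and pieces exist in every length. Taking finitely many of them and adding a trivial module, we obtain an asymptotic representation of $\g_n$ whose rank function is arbitrarily close to $\rho$ on any finite set of matrices over $\Ue(\g_n)$. The diagonal argument yields an asymptotic representation $\pi$ of $\g$ such that $\rho_\pi=\rho$ on the countable set above. Hence $\rho_\pi=\rho$.\qed

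\subsection{Proof of Theorem~\ref{T2}~b) and Theorem~\ref{T3}}
Suppose that all pieces of $\pi|_{\g_n}$ are approximable. Take finitely many of them, replace them by genuine modules, and add trivial modules to reach dimension $d_i$. After conjugation we obtain genuine representations on $\C^{d_i}$ which are arbitrarily close to $\pi|_{\g_n}$. By the diagonal argument, $\pi$ lifts on $\g_n$. In view of Proposition~\ref{Papp}, this proves that $\pi$ is liftable if $\g\not\cong\fsp(\infty)$, or if $\nu_r=0$ for all odd $r$.

The decomposition into pieces uses only the action of $\g_N$, where $N=(\kappa+1)n$ for finitary $\g$, and $N$ is as in Proposition~\ref{Pnon} otherwise. So for $\g\not\cong\fsp(\infty)$ every asymptotic representation of $\g_N$ lifts on $\g_n$. Suppose that the pair $\g_n\subset\g_N$ is not stable. Then for some $\varepsilon$ there are maps $\pi_i:\g_N\to\End(\C^{d_i})$ which violate the definition with $\delta=1/i$. They are not representations, so $d_i\ge i$. They define an asymptotic representation which does not lift on $\g_n$, a contradiction. This proves Theorem~\ref{T3}.

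It remains to consider $\g=\fsp(\infty)$ and an asymptotic representation $\pi$ with $\nu_r\ne0$ for some odd $r$. Such $\pi$ exist by Theorem~\ref{T2}~a). Take $n>r$, and let $F\in\Irr_n$ occur in $\nu_r$. The algebra $A(W_n)^{\otimes r}$ acts faithfully on $M:=\Sa^\cdot(\C^n\otimes\C^r)$. By \cite{KV}, $M$ is a direct sum of simple highest weight $\fsp(2n)$-modules with highest weights
$$(-r/2-\lambda_n,\dots,-r/2-\lambda_1),$$
where $\lambda$ is a partition with at most $r$ parts. Since $\lambda_n=0$, the infinitesimal character of each summand has a coordinate $n-r/2$.

Let $m$ bound the absolute values of the coordinates of the weights of $F$. Let $z$ be the central element of $\Ue(\g_n)$ with Harish-Chandra image
$$\prod_{|j|\le m}\ \prod_{l=1}^n\bigl(x_l^2-(n-r/2+j)^2\bigr).$$
We use Kostant's Theorem \cite{Ko}. It states that if $M'$ has infinitesimal character $\xi$, and $\eta_1,\dots,\eta_d$ are the weights of $F$, then $\prod_t(z-z(\xi+\eta_t))$ kills $M'\otimes F$. For the summands of $M$ all the numbers $z(\xi+\eta_t)$ vanish. So $z^d$ kills $M\otimes F$, and $(\omega_r\otimes F)(z^d)=0$. It follows that $\rho_\pi(z^d)<1$.

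On the other hand, the infinitesimal characters of finite-dimensional $\fsp(2n)$-modules have integer coordinates, while $n-r/2\notin\mathbb Z$. So $z$ is invertible on all these modules. Hence $\pi$ does not lift on $\g_n$.\qed

\section{On annihilators and skew fields}\label{Sann}

We close by comparing rank functions with the ideals studied in \cite{PP2,PP3}. Following \cite{PP1}, call an ideal of $\Ue(\g)$ \emph{integrable} if it meets each $\Ue(\g_n)$ in an intersection of ideals of finite codimension. For $\fsl(\infty)$, the last assertion of the next proposition is the main theorem of \cite{PP3}. For $\fo(\infty)$ compare \cite{Fa}.

\begin{proposition}
Let $\g=\fsl(\infty)$ or $\fo(\infty)$, and let $(\kappa+1)n\le N<\infty$. Every prime ideal $P$ of $\Ue(\g_N)$ meets $\Ue(\g_n)$ in an intersection of ideals of finite codimension. Consequently, every primitive ideal of $\Ue(\g)$ is integrable.
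\end{proposition}
\begin{proof}
The ring of fractions of $\Ue(\g_N)/P$ is a matrix algebra over a skew field. So $P$ is the annihilator of a measured module. Decompose this module over $\g_n$ by Proposition~\ref{Pdec} and \eqref{Econj}. The annihilator of a nonzero $X_{r,F}$ is the kernel of \eqref{Ediag}, which is the annihilator of the locally finite module $\Sa^\cdot(V_n^{\oplus r})\otimes F$. The annihilator of a nonzero generic module is zero, which is also an intersection of ideals of finite codimension. This proves the first assertion.

Let $I\subset\Ue(\g)$ be primitive, and let $\sqrt{I_N}$ be the prime radical of $I\cap\Ue(\g_N)$. An element which lies in $\sqrt{I_N}$ for all large $N$ generates a nil ideal of $\Ue(\g)/I$, so it lies in $I$. Hence $I\cap\Ue(\g_n)$ is the intersection of the ideals $\sqrt{I_N}\cap\Ue(\g_n)$ over $N\ge(\kappa+1)n$, and the first assertion applies.
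\end{proof}

\begin{proposition}
Let $\D$ be a division algebra over $\C$, and let $\rho$ be the normalized rank function of a homomorphism from $\Ue(\g)$ to the algebra of $m\times m$ matrices over $\D$. Then $\rho$ is a convex combination, with coefficients in $\frac1m\mathbb Z$, of $\rho_\infty$ and the $\omega_r$. If $\g$ is not finitary, only $\rho_\infty$ and the rank function of the trivial module occur.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{Pdec} or~\ref{Pnon} to $X=\D^m$. The dimension over $\D$ of a piece on which $\End F$ acts is divisible by $\dim F$. For large $n$ all nontrivial $\g_n$-modules have dimension greater than $m$. So only trivial $F$ occur.
\end{proof}

A skew field generated by a homomorphic image of a ring is determined by its rank function \cite{Ma}. So for finitary $\g$, the division algebras generated by images of $\Ue(\g)$ are the skew field of $\Ue(\g)$ and the skew fields generated by the images of the maps $\psi_r$, and there are no others.

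\begin{example}
Let $\g=\fsl(\infty)$. The kernel of $\omega_r$ is the ideal $I(\mathcal L_r^\infty)$ of \cite{PP2}, which is realized there as the annihilator of a simple highest weight module.

In general the kernel carries much less information than the rank function. For $\varphi=\exp(\gamma(z-1))$ with $\gamma>0$, every $F\in\Irr_n$ occurs in $\nu_\varphi$. We obtain a continuum of extreme rank functions with zero kernel.

The integer $r$ can be regarded as the number of parameters $\alpha$ which have become infinite. For instance, let $\varphi=(1-\alpha(z-1))^{-1}$ and $q=\alpha/(1+\alpha)$. The coefficient of $\Sa^d(V_n)$ in $\nu_\varphi$ is proportional to $q^d\dim\Sa^d(V_n)$. So $\nu_\varphi$ is an average of the rank functions of the modules $\bigoplus_{d\le D}\Sa^d(V_n)$, where $D\to\infty$ in probability as $\alpha\to\infty$. These modules tend to a module over the Weyl algebra, as in the proof of Proposition~\ref{Papp}. Hence $\nu_\varphi\to\omega_1$ pointwise.
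\end{example}

\begin{thebibliography}{BBG}
\bibitem[AP]{AP} G.~Arzhantseva, L.~P\u aunescu, Linear sofic groups and algebras, Trans. Amer. Math. Soc. 369 (2017).
\bibitem[Ba1]{Ba1} B.~Bachner, Uniform rank-metric stability of Lie algebras and groups, arXiv:2408.15614.
\bibitem[Ba2]{Ba2} B.~Bachner, Linear sofic representations of amenable algebras, arXiv:2602.05039.
\bibitem[BBG]{BBG} T.~Bauer, G.~Blachar, B.~Greenfeld, Rank-stability of polynomial equations, arXiv:2401.04676.
\bibitem[CB]{CB} W.~Crawley-Boevey, Additive functions on locally finitely presented Grothendieck categories, Comm. Algebra 22 (1994).
\bibitem[Ed]{Ed} A.~Edrei, On the generating function of a doubly infinite, totally positive sequence, Trans. Amer. Math. Soc. 74 (1953).
\bibitem[Fa]{Fa} A.~Fadeev, Classification of primitive ideals of $\Ue(\fo(\infty))$ and $\Ue(\fsp(\infty))$, arXiv:2001.03858.
\bibitem[Ho]{Ho} R.~Howe, On a notion of rank for unitary representations of the classical groups, in: Harmonic analysis and group representations, Liguori, Naples, 1982.
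\bibitem[JL]{JL} A.~Jaikin-Zapirain, D.~L\'opez-\'Alvarez, On the space of Sylvester matrix rank functions, arXiv:2012.15844.
\bibitem[Jo]{Jo} A.~Joseph, A preparation theorem for the prime spectrum of a semisimple Lie algebra, J. Algebra 48 (1977).
\bibitem[JS]{JS} A.~Joseph, L.~Small, An additivity principle for Goldie rank, Israel J. Math. 31 (1978).
\bibitem[KV]{KV} M.~Kashiwara, M.~Vergne, On the Segal--Shale--Weil representations and harmonic polynomials, Invent. Math. 44 (1978).
\bibitem[Ko]{Ko} B.~Kostant, On the tensor product of a finite and an infinite dimensional representation, J. Funct. Anal. 20 (1975).
\bibitem[Ma]{Ma} P.~Malcolmson, Determining homomorphisms to skew fields, J. Algebra 64 (1980).
\bibitem[MR]{MR} J.~McConnell, J.~Robson, Noncommutative Noetherian rings, Amer. Math. Soc., 2001.
\bibitem[Ol]{Ol} G.~Olshanski, The problem of harmonic analysis on the infinite-dimensional unitary group, J. Funct. Anal. 205 (2003), arXiv:math/0109193.
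\bibitem[PP1]{PP1} I.~Penkov, A.~Petukhov, On ideals in the enveloping algebra of a locally simple Lie algebra, Int. Math. Res. Not. (2015), arXiv:1210.0466.
\bibitem[PP2]{PP2} I.~Penkov, A.~Petukhov, Annihilators of highest weight $\fsl(\infty)$-modules, arXiv:1410.8430.
\bibitem[PP3]{PP3} I.~Penkov, A.~Petukhov, Primitive ideals of $\Ue(\fsl(\infty))$, Bull. London Math. Soc. 50 (2018), arXiv:1608.08934.
\bibitem[St]{St} J.~T.~Stafford, Completely faithful modules and ideals of simple Noetherian rings, Bull. London Math. Soc. 8 (1976).
\bibitem[VK]{VK} A.~Vershik, S.~Kerov, Characters and factor representations of the infinite unitary group, Soviet Math. Dokl. 26 (1982).
\bibitem[Vo]{Vo} D.~Voiculescu, Repr\'esentations factorielles de type II$_1$ de $U(\infty)$, J. Math. Pures Appl. 55 (1976).
\bibitem[Zh]{Zh} A.~Zhilinskii, Coherent systems of representations of inductive families of simple complex Lie algebras (in Russian), preprint, Minsk, 1990.
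\end{thebibliography}
\end{document}
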